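# Isomorphism classes of ergodic measures in a homoclinic class are contractible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodetski and Pesin proved that the hyperbolic ergodic measures of a given index on a homoclinic class form a path connected space, provided the class is isolated and its periodic orbits of that index are homoclinically related. We prove that this space is an absolute retract, hence contractible and locally contractible. So is every nonempty set of non-atomic measures in it that is defined by an isomorphism-invariant property. In particular, two isomorphic non-atomic measures are joined by a path of measures isomorphic to them. Finitely many Birkhoff averages can be fixed as well. For the measures homoclinically related to a periodic orbit, neither hypothesis is needed. Finally, we show that the original theorem fails without isolation, which answers a question of Gorodetski and Pesin.

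## 1. Introduction

Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed manifold $M$. Let $p$ be a hyperbolic periodic point, of stable index $s(p)$, whose homoclinic class $H(p)$ is not a single orbit. Spaces of measures carry the weak* topology, and $h(\mu)$ denotes entropy. We consider two spaces.

- $\mathcal M_p^e$ is the space of hyperbolic ergodic measures of index $s(p)$ supported on $H(p)$.
- $\mathcal E$ is the space of hyperbolic ergodic measures $\mu$ *homoclinically related* to $p$ [BCS1]. This means that for $\mu$-a.e. $x$, the manifolds $W^u(x)$ and $W^s(x)$ have points of transverse intersection with the stable and the unstable manifold of the orbit of $p$, respectively.

### Known results

Gorodetski and Pesin [GP] proved that $\mathcal M_p^e$ and its closure are path connected under two hypotheses.

- **(H1)** Every hyperbolic periodic point of index $s(p)$ in $H(p)$ is homoclinically related to $p$.
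- **(H2)** $H(p)$ is the maximal invariant set in some neighbourhood of itself.

They asked whether, without (H2), every hyperbolic ergodic measure on $H(p)$ can be approximated by periodic orbits and horseshoes inside $H(p)$.

Their argument goes back to Sigmund [Si] and was adapted to other settings in [DGMR, YZ, STW]. Together with [BCS1] it gives path connectedness of $\mathcal E$, which we do not claim as new. For nontrivial transitive Markov shifts, the space of all ergodic measures is homeomorphic to $\ell^2$; see [LOS] for finite and [IV] for countable alphabets. Arcwise connectedness in the $\bar d$ metric holds for shifts with a safe symbol [KKK].

For measures with prescribed invariants, the strongest results I know are of three kinds.

- Embedding theorems produce measures of a given isomorphism type [Kr1, Kr2, Bu].
- Hou, Lin, Tian, Yuan and Zhao [HLTYZ] prove density of uniquely ergodic measures among those with a given entropy and a given integral.
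- Hou and Tian [HT] construct analytic paths of ergodic measures with prescribed averages and endpoint entropies, for hyperbolic and some partially hyperbolic systems. The values of the invariants at the endpoints are prescribed, but the endpoint measures are not.

These statements do not give connectedness of a level set or of an isomorphism class.

### New results

A metrizable space $S$ is an *absolute retract* (AR) if every continuous map from a closed subset of a metric space to $S$ extends continuously to the whole space. An AR is contractible and locally contractible.

A subset $S\subset K$ is *homotopy dense* if there is a continuous $H:K\times[0,1]\to K$ with $H(\cdot,0)=\mathrm{id}$ and $H(K\times(0,1])\subset S$. Every set between $S$ and $K$ is then homotopy dense too.

A set $S$ of measures is *saturated in* $S'\supset S$ if it contains every $\mu'\in S'$ such that $(f,\mu')$ is measure-theoretically isomorphic to $(f,\mu)$ for some $\mu\in S$.

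**Theorem 1.**

(a) $\mathcal E$ is an AR and is homotopy dense in its closure.

(b) Every nonempty set of non-atomic measures that is saturated in $\mathcal E$ is an AR.

(c) Under (H1) and (H2) we have $\mathcal M_p^e=\mathcal E$, so (a) and (b) hold for $\mathcal M_p^e$. If in addition $H(p)$ has a dominated splitting of index $s(p)$, then $\mathcal M_p^e$ is homeomorphic to $\ell^2$.

Part (b) applies, for example, to a single isomorphism class, to the measures of a given positive entropy, and to the K-measures that are not Bernoulli, whenever these sets are nonempty. To my knowledge it is new even for the full shift, and even with "AR" weakened to "path connected". Atomic measures must be excluded, since those of a given period form a countable set.

We deduce Theorem 1 from a version with constraints. Let $\Phi=(\Phi_1,\dots,\Phi_m)$, with $m\ge0$. Each $\Phi_i(\mu)$ is either the integral of a continuous function, or one of the integrated sums $\lambda^+(\mu)$, $\lambda^-(\mu)$ of the positive and of the negative Lyapunov exponents. Let $\mathcal C$ be the convex hull of $\mathcal E$, and fix $a$ in the relative interior of $\Phi(\mathcal C)$. Put

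$$\mathcal E_a=\{\mu\in\mathcal E:\Phi(\mu)=a\},\qquad h_a=\sup\{h(\mu):\mu\in\mathcal C,\ \Phi(\mu)=a\}.$$

We have $h_a>0$, because $\mathcal E$ contains measures of positive entropy and $a$ is a relative interior point. For $0\le c<h_a$ define the compact convex set

$$K_c=\overline{\{\mu\in\mathcal C:\ \Phi(\mu)=a,\ h(\mu)\ge c\}}.$$

Let $r$ be the greatest common divisor of the periods of the periodic orbits homoclinically related to $p$.

**Theorem 2.**

(a) Let $\mathbf Y$ be an ergodic automorphism of a non-atomic standard probability space, of entropy $c<h_a$, having the rotation of $\mathbb Z/r\mathbb Z$ as a factor. Then
$$\mathcal I(\mathbf Y)=\{\mu\in\mathcal E_a:(f,\mu)\cong\mathbf Y\}$$
is homotopy dense in $K_c$.

(b) Let $S$ be a set of non-atomic measures, saturated in $\mathcal E_a$, with $c=\inf_S h<h_a$. Then $S$ is homotopy dense in $K_c$. Also, $\mathcal E_a$ is homotopy dense in $K_0$.

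(c) Every homotopy dense subset of $K_c$ is an AR. If it is a $G_\delta$ set of ergodic measures, it is homeomorphic to $\ell^2$.

Thus every joint level set $\{\mu\in\mathcal E:\Phi(\mu)=a,\ h(\mu)=c\}$ with $0\le c<h_a$ is contractible. On a surface one may take $\Phi=(\lambda^+,\lambda^-)$, and so fix the isomorphism type and both exponents simultaneously.

**Theorem 3.** There is a $C^\infty$ diffeomorphism of $(S^2)^6$ with a hyperbolic fixed point $p$ such that:

(a) all periodic points in $H(p)$ are hyperbolic and homoclinically related to $p$, so (H1) holds;

(b) $\mathcal M_p^e$ and its closure are disconnected;

(c) some measure in $\mathcal M_p^e$ is not a limit of invariant measures carried by periodic orbits or horseshoes in $H(p)$.

The idea for Theorem 2 is as follows. We embed many disjoint copies of a strictly ergodic model $Y$ of $\mathbf Y$ in horseshoes. We then build orbits that follow one point of $Y$ but switch from copy to copy. A switch is allowed only when that point is very close to a marked point $y_*$. The symbols overwritten during a switch are therefore known in advance, and no information is lost.

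## 2. Background

Assume $\operatorname{diam}M\le1$. On probability measures we use the distance
$$d(\mu,\mu')=\sup\Big\{\int g\,d\mu-\int g\,d\mu' : g\text{ is 1-Lipschitz}\Big\}.$$
It induces the weak* topology, is at most $1$, and has convex balls. Put
$$D(\mu,\mu')=d(\mu,\mu')+|\Phi(\mu)-\Phi(\mu')|.$$

A *basic set* will mean a transitive, locally maximal, totally disconnected hyperbolic set. It is conjugate to an irreducible subshift of finite type (SFT), and it is a *horseshoe* if it is infinite. On the invariant measures of a fixed basic set, $\Phi$ is continuous, because $\lambda^\pm$ are integrals of the logarithms of the unstable and stable Jacobians.

The homoclinic relation is an equivalence relation on hyperbolic ergodic measures of saddle type [BCS1, §2]. All ergodic measures on one basic set are equivalent, so we may speak of basic sets related to $p$ or to a measure. We use the following known facts.

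**(F1)** Finitely many basic sets related to $p$ lie in a common horseshoe containing $p$. This standard fact is also used in [GP]. One joins the sets by transverse heteroclinic orbits and encloses the resulting zero-dimensional hyperbolic set in a locally maximal one [An].

**(F2)** *Katok's theorem* ([Ka]; see [ACW, Theorem 3.3] for the exponents and [BCS1, §2] for the homoclinic relation). Let $\mu$ be a hyperbolic ergodic measure of saddle type and let $\varepsilon>0$. There is a basic set $X$ related to $\mu$, in the $\varepsilon$-neighbourhood of $\operatorname{supp}\mu$, such that $h_{\rm top}(X)>h(\mu)-\varepsilon$ and $D(\mu',\mu)<\varepsilon$ for all invariant measures $\mu'$ on $X$.

**(F3)** Every $\mu\in\mathcal E$ has the rotation of $\mathbb Z/r\mathbb Z$ as a factor. At most one $\mu\in\mathcal E$ has entropy $\sup_{\mathcal E}h$ [BCS2, Propositions 2.13 and 2.14].

**(F4)** *Jewett–Krieger theorem* [Kr1]. A non-atomic ergodic automorphism of finite entropy is isomorphic to a strictly ergodic (minimal and uniquely ergodic) subshift on a finite alphabet.

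**(F5)** *Krieger's embedding theorem* [Kr2]. A subshift without periodic points embeds topologically in every mixing SFT of strictly larger entropy.

**(F6)** *Toruńczyk's theorem* [To]. Let $Q$ be the Hilbert cube and $S$ a separable, completely metrizable AR. Suppose that for every open cover $\mathcal U$ of $S$ and all continuous maps $g_n:Q\to S$, $n\ge1$, there are continuous $g_n':Q\to S$, $\mathcal U$-close to $g_n$, whose images form a discrete family. Then $S$ is homeomorphic to $\ell^2$.

Let $\mathscr H$ be the family of horseshoes that contain $p$ and have period $r$ as SFTs. The number $r$ is the gcd of finitely many periods. So by (F1), finitely many basic sets related to $p$ always lie in one member of $\mathscr H$.

Each $\Lambda\in\mathscr H$ is a disjoint union of $r$ cyclically permuted pieces on which $f^r$ is a mixing SFT. Let $\Lambda^0$ be the piece containing $p$. It is the closure of $W^s(p)\cap\Lambda$, so it increases with $\Lambda$. If $x,x'$ lie in the same piece, then some point of $\Lambda$ is backward asymptotic to $x$ and forward asymptotic to $x'$.

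## 3. Copies of a strictly ergodic model

Sections 3–5 prove Theorem 2(a). Fix $\mathbf Y$ and write $K=K_c$. After discarding coordinates of $\Phi$ that are affine functions of the others on $\mathcal C$, we may assume that $a$ is an interior point of $\Phi(\mathcal C)\subset\mathbb R^m$. If $m=0$, all statements about $\Phi$ are vacuous.

Entropy is affine and $c<h_a$. Hence the set
$$K^+=\{\omega\in\mathcal C:\Phi(\omega)=a,\ h(\omega)>c\}$$
is dense in $K$.

The system $\mathbf Y$ is a tower of constant height $r$ over an ergodic system of entropy $rc$. Represent the latter by a strictly ergodic subshift $Y^0$, using (F4), and let $(Y,T)$ be the tower of height $r$ over $Y^0$. We regard $Y$ as a subshift. It is strictly ergodic and has no periodic points. Its invariant measure $\nu$ satisfies $(T,\nu)\cong\mathbf Y$. Fix $y_*\in Y$.

A *copy* is a continuous injection $e:Y\to\Lambda$, for some $\Lambda\in\mathscr H$, with $e\circ T=f\circ e$ and $e(y_*)\in\Lambda^0$.

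**Lemma 4.** Let $\omega\in\mathcal C$ satisfy $h(\omega)>c$, let $\varepsilon>0$, and let finitely many copies be given. There is a copy $e$, with image disjoint from theirs, such that $D(e_*\nu,\omega)<\varepsilon$.

*Proof.* The measures of the given copies have entropy $c$, so they differ from $\omega$. Decrease $\varepsilon$ below their distances to $\omega$. Disjointness will then be automatic, because strictly ergodic sets with different measures are disjoint.

Apply (F2) to the finitely many ergodic components of $\omega$, and then apply (F1). This gives an invariant measure $\omega'$ on some $\Lambda\in\mathscr H$ with $h(\omega')>c$ and $D(\omega',\omega)<\varepsilon$. We may take $\omega'$ ergodic. Indeed, mix it with a small multiple of a fully supported measure on $\Lambda$ and take a Markov approximation of high order; the last operation does not decrease entropy.

Applying (F2) to $\omega'$ gives a horseshoe $X$ related to $p$, with $h_{\rm top}(X)>c$, all of whose invariant measures satisfy $D(\cdot,\omega)<\varepsilon$. Enlarge $\Lambda$ to contain $X$, and identify $\Lambda$ with an SFT.

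We now correct the period of $X$. Choose $x\in X$, and $z\in\Lambda$ backward asymptotic to $x$ and forward asymptotic to $f^rx$. The subshift $X'=X\cup\{f^kz:k\in\mathbb Z\}$ has the same invariant measures as $X$. Let $X_n$ be the SFT whose graph has the $n$-words of $X'$ as vertices and the $(n+1)$-words as edges. For large $n$ we have $X_n\subset\Lambda$.

This graph is strongly connected, since the subgraph coming from $X$ is, and the path of $z$ begins and ends in that subgraph. The points $x$ and $z$ give two paths with the same endpoints whose lengths differ by $r$. So the period of $X_n$ divides $r$. It equals $r$ because $X_n\subset\Lambda$.

Since $X_n\downarrow X'$, for large $n$ all invariant measures on $X_n$ satisfy $D(\cdot,\omega)<\varepsilon$. On a cyclic piece of $X_n$, the map $f^r$ is a mixing SFT of entropy greater than $rc$. By (F5), $Y^0$ embeds in this piece. Extend the embedding equivariantly to $Y$, and compose with a power of $f$ so that $e(y_*)\in\Lambda^0$. ∎

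**Lemma 5.** There are disjoint finite index sets $J_1,J_2,\dots$ and copies $e_j$, $j\in\bigcup_nJ_n$, with pairwise disjoint images and the following property. Write $\mu_j=(e_j)_*\nu$. For every $n$ there are $\rho_n>0$ and a continuous map $\beta^n$ from $K\times\overline B(a,\rho_n)$ to the probability vectors on $J_n$ such that

$$\sum_j\beta^n_j(\mu,w)\Phi(\mu_j)=w,\qquad \beta^n_j(\mu,w)>0\ \Longrightarrow\ d(\mu_j,\mu)<2^{1-n}.\tag{1}$$

*Proof.* Proceed by induction on $n$. Cover $K$ by finitely many open balls of radius $2^{-n}$ with centres $\omega\in K^+$. Let $(\alpha_\omega)$ be a subordinate partition of unity.

Choose $\theta_0,\dots,\theta_m\in\mathcal C$ whose $\Phi$-values are the vertices of a simplex with $a$ in its interior. For small $s>0$, the measures $(1-s)\omega+s\theta_i$ have the same property. They also have entropy greater than $c$ and distance less than $2^{-n}$ from $\omega$.

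By Lemma 4 we can therefore attach to each $\omega$ a group of $m+1$ new copies. Their measures are within $2^{-n}$ of $\omega$, and their $\Phi$-values span a simplex $\Delta_\omega$ with $a$ in its interior.

Let $J_n$ index these copies, and choose $\rho_n$ with $\overline B(a,\rho_n)\subset\bigcap_\omega\Delta_\omega$. For $j$ in the group of $\omega$, let $\beta^n_j(\mu,w)$ be $\alpha_\omega(\mu)$ times the corresponding barycentric coordinate of $w$ in $\Delta_\omega$. ∎

## 4. Switching between copies

### Choice of constants

Put $I_n=J_n\cup J_{n+1}$. Choose $\Lambda_1\subset\Lambda_2\subset\cdots$ in $\mathscr H$ with $e_j(Y)\subset\Lambda_n$ and $e_j(y_*)\in\Lambda_n^0$ for $j\in I_n$.

Let $i\ne j$ lie in a common $I_n$, and take the least such $n$. Choose $z_{ij}\in\Lambda_n$ backward asymptotic to $e_i(y_*)$ and forward asymptotic to $e_j(y_*)$.

Let $Z_n\subset\Lambda_n$ be the union of the sets $e_j(Y)$ and of the orbits of the $z_{ij}$, for $i,j\in I_n$. It is compact. These pieces are pairwise disjoint and no $z_{ij}$ is periodic, as one sees from their $\alpha$- and $\omega$-limit sets. Define $\pi_n:Z_n\to Y$ by
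$$\pi_n(e_j(y))=y,\qquad \pi_n(f^kz_{ij})=T^ky_*.$$
This map is continuous. Indeed, if $f^{k_l}z_{ij}\to x$ with $k_l\to+\infty$, then $e_j(T^{k_l}y_*)\to x$, and so $T^{k_l}y_*\to\pi_n(x)$. The case $k_l\to-\infty$ is the same.

Choose a decreasing sequence $\eta_n>0$ such that:

- **(i)** two orbits in $\Lambda_{n+1}$ that stay at distance at most $2\eta_n$ coincide;
- **(ii)** if $x,x'\in Z_n$ and $d(x,x')\le2\eta_n$, then $\pi_n(x)$ and $\pi_n(x')$ have the same zeroth symbol.

Choose $\delta_n>0$ such that every $\delta_n$-pseudo-orbit in $\Lambda_n$ is $\eta_n$-shadowed by an orbit in $\Lambda_n$.

A pair $i\ne j$ lies in at most two of the sets $I_n$. Choose $R_{ij}\in\mathbb N$ such that, for each of these $n$,
$$d(f^{-k}z_{ij},e_i(T^{-k}y_*))<\delta_n/2,\qquad d(f^kz_{ij},e_j(T^ky_*))<\delta_n/2\qquad(k\ge R_{ij}).\tag{2}$$

Let $R_n$ be the maximum of $R_{ij}$ over $i\ne j$ in $I_n$. Choose a neighbourhood $V_n$ of $y_*$ so small that every $y\in V_n$ satisfies:

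- **(iii)** $T^ky\notin V_n$ for $1\le k\le2R_n+2$;
- **(iv)** $y_k=(y_*)_k$ for $|k|\le R_n$;
- **(v)** $d(e_j(T^ky),e_j(T^ky_*))<\delta_n/2$ for $|k|\le R_n+1$ and $j\in I_n$.

### Labellings

Call a Borel function $L$ on $Y$ *$V$-slow* if $L(y)=L(T^{-1}y)$ for all $y\notin V$. Call a set $V$-slow if its indicator function is. If $V\subset V'$, then $V$-slow functions are $V'$-slow.

Let $\mathcal L_n$ be the space of $V_n$-slow functions $L:Y\to I_n$, called *labellings*, with the distance $\nu(L\ne L')$. We identify labellings that agree almost everywhere. A labelling can be made constant on an invariant null set, so an almost everywhere restriction on its values may be assumed to hold everywhere.

The space $\mathcal L_n$ is complete. Indeed, by Borel–Cantelli, a Cauchy sequence has a subsequence that stabilizes at each point of an invariant set of full measure, and the limit is $V_n$-slow on that set.

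Let $L\in\mathcal L_n$. Call $y$ an *$(i,j)$-switch* if $L(T^{-1}y)=i\ne j=L(y)$. Such a point lies in $V_n$. Its *window* is $\{T^ky:|k|\le R_{ij}\}$. By (iii), distinct windows are disjoint and not adjacent. Define $\psi_L:Y\to Z_n$ by
$$\psi_L(T^ky)=f^kz_{ij}\quad\text{if $y$ is an $(i,j)$-switch and }|k|\le R_{ij},$$
and by $\psi_L(y)=e_{L(y)}(y)$ if $y$ lies in no window.

For every $y$, the sequence $(\psi_L(T^ky))_{k\in\mathbb Z}$ is a $\delta_n$-pseudo-orbit. Jumps occur only on entering or leaving a window, and there (2) and (v) apply. Let $\phi_L(y)\in\Lambda_n$ be the unique point with
$$d(f^k\phi_L(y),\psi_L(T^ky))\le\eta_n\qquad\text{for all }k\in\mathbb Z.\tag{3}$$
The map $\phi_L$ has a Borel graph, so it is Borel. By uniqueness, $\phi_L\circ T=f\circ\phi_L$. Put
$$\Theta(L)=(\phi_L)_*\nu.$$
For the constant labelling $j$ we have $\Theta(j)=\mu_j$.

**Lemma 6.**

(a) $\Theta(L)\in\mathcal E$ and $(f,\Theta(L))\cong\mathbf Y$.

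(b) If $L\in\mathcal L_n\cap\mathcal L_{n+1}$, the two definitions of $\phi_L$ agree.

(c) Given $n$ and $\gamma>0$, there is $N$ such that $d(\phi_L(y),\phi_{L'}(y))<\gamma$ whenever $L,L'\in\mathcal L_n$ agree at $T^ky$ for all $|k|\le N$.

(d) If $L^k\to L$ in $\mathcal L_n$, then $\phi_{L^k}\to\phi_L$ in measure. Hence $\Theta$ and $\Phi\circ\Theta$ are well defined and continuous on $\mathcal L_n$.

*Proof.* (a) By (iv), $\pi_n(\psi_L(y))$ has the same zeroth symbol as $y$, for every $y$. Suppose $\phi_L(y)=\phi_L(y')$. By (3), the points $\psi_L(T^ky)$ and $\psi_L(T^ky')$ are within $2\eta_n$ for every $k$. By (ii), $y_k=y'_k$ for every $k$. Thus $\phi_L$ is an equivariant Borel injection, and hence a measure-theoretic isomorphism. The measure $\Theta(L)$ is ergodic and carried by $\Lambda_n$, so it lies in $\mathcal E$.

(b) The map $\psi_L$ does not depend on $n$. The two shadowing orbits lie in $\Lambda_{n+1}$ and stay within $\eta_n+\eta_{n+1}\le2\eta_n$. They coincide by (i).

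(c) The two pseudo-orbits agree for $|k|\le N-R_n-1$. So the shadowing orbits are within $2\eta_n$ at those times. The claim follows from (i) and compactness.

(d) By (c), $\nu\{d(\phi_L,\phi_{L'})\ge\gamma\}\le(2N+1)\,\nu(L\ne L')$. ∎

The next lemma says that $\Theta$ is almost affine under sufficiently slow patching.

**Lemma 7.** Let $\mathcal K\subset\mathcal L_n$ be compact, $q\ge1$ and $\gamma>0$. There is a neighbourhood $V\subset V_n$ of $y_*$ with the following property. Let $L_1,\dots,L_q\in\mathcal K$, let $A_1,\dots,A_q$ be a partition of $Y$ into $V$-slow sets, and let $L=L_i$ on $A_i$. Then $L\in\mathcal L_n$ and
$$D\Big(\Theta(L),\ \sum_i\nu(A_i)\Theta(L_i)\Big)<\gamma.$$

*Proof.* Clearly $L\in\mathcal L_n$. Suppose that the estimate fails for neighbourhoods $V^k$ shrinking to $y_*$, with data $L_i^k,A_i^k,L^k$. Note that $\nu(V^k)\to0$.

Pass to a subsequence along which $L_i^k\to L_i$ and each $1_{A_i^k}$ converges weakly in $L^2(\nu)$. Since
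$$\|1_{A_i^k}-1_{A_i^k}\circ T^{-1}\|_2^2\le\nu(V^k),$$
the weak limit is $T$-invariant. By ergodicity it is a constant $t_i$, and $\nu(A_i^k)\to t_i$.

Fix $N$. If $y\in A_i^k\setminus\bigcup_{|s|\le N}T^sV^k$, then $L^k$ and $L_i^k$ agree at $T^sy$ for all $|s|\le N$. So Lemma 6(c) and (d) give, for every continuous function $g$ on $M$,
$$\int g\,d\Theta(L^k)=\sum_i\int_{A_i^k}g\circ\phi_{L_i}\,d\nu+o(1)\ \longrightarrow\ \sum_it_i\int g\,d\Theta(L_i).$$
Thus $\Theta(L^k)$ and $\sum_i\nu(A_i^k)\Theta(L_i^k)$ have the same limit. All these measures are carried by $\Lambda_n$, where $\Phi$ is continuous. This is a contradiction. ∎

Apply Lemma 7 to the constant labellings. It allows us to shrink the $V_n$, once and for all, so that $V_{n+1}\subset V_n$ and
$$d\Big(\Theta(L),\ \sum_j\nu(L=j)\,\mu_j\Big)<2^{-n}\qquad\text{for all }L\in\mathcal L_n.$$
Conditions (iii)–(v), and hence Lemmas 6 and 7, remain valid.

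For $\mu\in K$, let $\mathcal L_n(\mu)$ be the closed set of those $L\in\mathcal L_n$ whose values $j$ all satisfy $d(\mu_j,\mu)<2^{1-n}$. By convexity of balls,
$$d(\Theta(L),\mu)<3\cdot2^{-n}\qquad\text{for all }L\in\mathcal L_n(\mu).\tag{4}$$

### Patching with prescribed weights

For each neighbourhood $V$ of $y_*$ there is a uniformly distributed $V$-slow function $u_V:Y\to[0,1)$. To construct it, let $b(y)=T^{-k}y$, where $k\ge0$ is least with $T^{-k}y\in V$. By minimality $k$ is bounded, so $b$ is finite-to-one. It is also $V$-slow. Composing $b$ with a Borel injection $Y\to\mathbb R$ gives a random variable without atoms. Compose this with its distribution function, and replace the value $1$ by $0$.

Let $V\subset V_n$, let $L_1,\dots,L_q\in\mathcal L_n$, and let $t$ be a probability vector. The *$V$-patch with weights $t$* is the labelling equal to $L_i$ on
$$\{t_1+\dots+t_{i-1}\le u_V<t_1+\dots+t_i\}.$$
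These sets are $V$-slow and have measures $t_i$. The patch depends continuously on $(t,L_1,\dots,L_q)$, and it equals $L_i$ when $t_i=1$.

## 5. Proof of Theorem 2(a)

We first show how to satisfy the constraint $\Phi=a$ exactly.

**Lemma 8.** Let $X$ be a compact metric space. Let $x\mapsto\mu(x)\in K$ and $x\mapsto L_x\in\mathcal L_n$ be continuous on $X$, with $L_x\in\mathcal L_n(\mu(x))$. Then there is a continuous family $L'_x\in\mathcal L_n(\mu(x))$ such that:

- $\Phi(\Theta(L'_x))=a$ for all $x$;
- $L'_x=L_x$ whenever $\Phi(\Theta(L_x))=a$;
- $L'_x$ takes its values in $J_n$ whenever $L_x$ does.

*Proof.* Put $v(x)=\Phi(\Theta(L_x))-a$ and
$$\tau(x)=\frac{|v(x)|}{\rho_n+|v(x)|}.$$
Where $v(x)\ne0$, put $w(x)=a-\rho_nv(x)/|v(x)|$. Give $L_x$ the weight $1-\tau(x)$. Give the constant labelling $j\in J_n$ the weight $\tau(x)\beta^n_j(\mu(x),w(x))$, understood as $0$ where $v(x)=0$.

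These weights are continuous in $x$. By (1), the corresponding weighted average of the values of $\Phi\circ\Theta$ is
$$(1-\tau)(a+v)+\tau w=a.$$
Let $L_x^1$ be the $V$-patch with these weights. By Lemma 7, we can choose $V$ independently of $x$ so that $|\Phi(\Theta(L_x^1))-a|<1/2$.

The family $L_x^1$ is continuous, lies in $\mathcal L_n(\mu(x))$ by (1), and uses new labels only from $J_n$. Moreover,
$$\nu(L_x^1\ne L_x)\le|v(x)|/\rho_n.$$

Repeat the construction, with tolerance $2^{-k}$ at step $k$. We obtain continuous families $L_x^k$ with
$$|\Phi(\Theta(L_x^k))-a|<2^{-k},\qquad \nu(L_x^{k+1}\ne L_x^k)\le2^{-k}/\rho_n.$$
If $v(x)=0$, no step changes $L_x$. By completeness the families converge uniformly, and the limit has the required properties. ∎

For $\mu\in K$, form the $V_n$-patch of the constant labellings $j\in J_n$ with weights $\beta^n(\mu,a)$. Apply Lemma 8 with $X=K$. This gives a continuous family $L^n_\mu\in\mathcal L_n(\mu)$, with values in $J_n$, such that $\Phi(\Theta(L^n_\mu))=a$.

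The labelling $L^{n+1}_\mu$ takes values in $J_{n+1}\subset I_n$ and is $V_{n+1}$-slow. It therefore also belongs to $\mathcal L_n(\mu)$. For $\theta\in[0,1]$, form the $V_n$-patch of $L^n_\mu$ and $L^{n+1}_\mu$ with weights $(1-\theta,\theta)$. Apply Lemma 8 with $X=K\times[0,1]$. We obtain a continuous family $L^n_{\mu,\theta}\in\mathcal L_n(\mu)$ with
$$L^n_{\mu,0}=L^n_\mu,\qquad L^n_{\mu,1}=L^{n+1}_\mu,\qquad\Phi(\Theta(L^n_{\mu,\theta}))=a.$$

Define $G(\mu,n+\theta)=\Theta(L^n_{\mu,\theta})$. By Lemma 6, this is a well-defined continuous map
$$G:K\times[1,\infty)\to\mathcal I(\mathbf Y)\subset K.$$
By (4), $G(\mu,s)\to\mu$ uniformly as $s\to\infty$. Hence $H(\mu,t)=G(\mu,1/t)$, with $H(\mu,0)=\mu$, is the required homotopy. ∎

## 6. Topological consequences

### Proof of Theorem 2(b)

We have $S\subset K_c$. Choose systems $\mathbf Y_k$ given by members of $S$, whose entropies $c_k<h_a$ form a non-increasing sequence tending to $c$. By (F3) and part (a), the set $\mathcal I(\mathbf Y_k)\subset S$ is homotopy dense in $K_{c_k}$. Let $H_k$ be a corresponding homotopy.

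The compact convex sets $K_{c_k}$ increase, and their union contains $K^+$. So they converge to $K_c$ in the Hausdorff metric. Partitions of unity then give continuous maps $K_c\to K_{c_k}$ converging uniformly to the identity. Composing with $H_k(\cdot,t)$ for small $t>0$, we get continuous maps $g_k:K_c\to\mathcal I(\mathbf Y_k)$ that also converge uniformly to the identity.

Choose $t_k\in(0,1]$ such that $H_{k+1}(\cdot,t)$ moves points by less than $1/k$ for $t\le t_k$. For $\theta\in[0,1]$ put
$$G(\mu,k+\theta)=H_{k+1}\big((1-\theta)g_k(\mu)+\theta g_{k+1}(\mu),\ t_k\theta(1-\theta)\big).$$
This is continuous, takes values in $S$, and tends uniformly to $\mu$ as $k\to\infty$. So $S$ is homotopy dense in $K_c$.

For the last assertion, let $\mathbf Y$ be the product of an irrational rotation and the rotation of $\mathbb Z/r\mathbb Z$. Then $\mathcal I(\mathbf Y)\subset\mathcal E_a\subset K_0$, and part (a) applies. ∎

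### Proof of Theorem 2(c)

These are standard arguments of infinite-dimensional topology; compare [LOS, IV]. Let $S$ be homotopy dense in $K=K_c$, with homotopy $H$.

Let $A$ be a nonempty closed subset of a metric space $X$, and let $g:A\to S$ be continuous. Since $K$ is a convex subset of a locally convex space, Dugundji's theorem [Du] gives a continuous extension $\bar g:X\to K$. Then
$$x\mapsto H\big(\bar g(x),\min\{1,d(x,A)\}\big)$$
is an extension with values in $S$. So $S$ is an AR.

Now let $S$ be a $G_\delta$ set of ergodic measures. It is separable and completely metrizable. We verify the condition in (F6). Given $\mathcal U$, define on $K$ the continuous function
$$\varepsilon(\mu)=\sup_{U\in\mathcal U}\min\{1,d(\mu,S\setminus U)\}.$$
It is positive on $S$. If $\mu,\mu'\in S$ and $d(\mu,\mu')<\varepsilon(\mu)$, then both points lie in one member of $\mathcal U$.

By part (a), $K$ contains measures of every entropy in $[c,h_a)$. Being convex, it contains a non-ergodic measure $\omega$. Put
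$$\Psi(\mu)=\Big(1-\frac{\varepsilon(\mu)}2\Big)\mu+\frac{\varepsilon(\mu)}2\,\omega.$$
The compact set $Z=\Psi(K)$ misses $S$. Indeed, if $\varepsilon(\mu)>0$ then $\Psi(\mu)$ is not ergodic, and otherwise $\Psi(\mu)=\mu\notin S$.

Given $g_n:Q\to S$, define inductively $g_n'=H(\Psi\circ g_n,t_n)$. Take $t_n>0$ so small that $H(\cdot,t_n)$ moves points by less than each of
$$1/n,\qquad \tfrac12\min_Q\varepsilon\circ g_n,\qquad d(g'_k(Q),Z)\quad(k<n).$$
Then $g'_n$ is $\mathcal U$-close to $g_n$. The sets $g'_n(Q)\subset S$ are compact and pairwise disjoint, and they accumulate only on $Z$. They therefore form a discrete family in $S$. ∎

### Proof of Theorem 1

Take $m=0$ in Theorem 2. This gives (a). It also gives (b), unless every measure in the given set has entropy $\sup_{\mathcal E}h$. In that case the set is a single point by (F3).

For (c), every $\mu\in\mathcal E$ has index $s(p)$, and it is supported on $H(p)$ by (F2). Conversely, let $\mu\in\mathcal M_p^e$. By (F2), $\mu$ is related to a periodic orbit of index $s(p)$ lying in an arbitrarily small neighbourhood of $H(p)$. This orbit lies in $H(p)$ by (H2), and is related to $p$ by (H1). Hence $\mu\in\mathcal E$.

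Suppose finally that $E\oplus E'$ is a dominated splitting over $H(p)$, with $E$ the dominated bundle and $\dim E=s(p)$. By the subadditive ergodic theorem, an ergodic measure $\mu$ on $H(p)$ lies in $\mathcal M_p^e$ exactly when, for some $n\ge1$,
$$\int\log\|Df^n|_E\|\,d\mu<0\quad\text{and}\quad\int\log\|Df^{-n}|_{E'}\|\,d\mu<0.$$
This is an open condition, and the ergodic measures form a $G_\delta$ set. So Theorem 2(c) applies. ∎

## 7. Proof of Theorem 3

We use the mechanism of an exposed fixed point from [DHRS], and replace that point by a hyperbolic minimal set. A product construction then makes the indices match.

### The skew product

Let $b$ be Smale's horseshoe diffeomorphism of $S^2$. Its chain recurrent set consists of a sink, a source and a horseshoe $\Gamma$, which we identify with $\{0,1\}^{\mathbb Z}$. Write $\bar0$ for the zero sequence.

On the Riemann sphere $\hat{\mathbb C}$ consider
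$$g_0(z)=2z,\qquad g_1(z)=\frac1{1+z}.$$
The Möbius group is connected. So there is a smooth family $(G_\xi)_{\xi\in S^2}$ of Möbius maps with $G_\xi=g_i$ near $\{\xi\in\Gamma:\xi_0=i\}$.

Let $\mathbb D$ be the closed unit disc. Take a diffeomorphism $\chi_0$ of $\hat{\mathbb C}$ that has a Smale horseshoe inside $\mathbb D$ and is smoothly isotopic to the identity through diffeomorphisms supported in the open disc. Let $\Sigma$ be a Sturmian subsystem of this horseshoe; it is infinite and strictly ergodic. After a conjugation we may assume $0\in\Sigma$.

Let $C\ge1$ be a Lipschitz constant on $\mathbb D$ for all maps of the isotopy, and put $\kappa=1/(2C)$. Following the isotopy, and then homotheties, we obtain a smooth family of diffeomorphisms $(\chi_z)_{z\in\hat{\mathbb C}}$ such that:

- $\chi_z=\chi_0$ for $|z|\le1/8$;
- $\chi_z(w)=\kappa w$ for $|z|\ge1/4$;
- every $\chi_z$ maps $\mathbb D$ into itself and is $C$-Lipschitz there.

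Define a diffeomorphism of $M_1=S^2\times\hat{\mathbb C}\times\hat{\mathbb C}$ by
$$F(\xi,z,w)=(b(\xi),G_\xi(z),\chi_z(w)).$$
The point $P=(\bar0,\infty,0)$ is a hyperbolic fixed point of stable index $5$. The set $\hat\Sigma=\{\bar0\}\times\{0\}\times\Sigma$ is a strictly ergodic hyperbolic set of stable index $2$. Let $\sigma$ be its invariant measure.

A homoclinic point of $P$ projects into $\Gamma$, and its fibre coordinates equal $(\infty,0)$ at all large negative times. The compact set $\Gamma\times[0,\infty]\times\mathbb D$ is forward invariant, so it contains all these points. It therefore contains $H(P)$, which is the closure of the transverse homoclinic points.

We will use the following observation on transversality. Suppose a periodic point over $\Gamma$ is a hyperbolic sink for the return map of its fibre. Then its stable manifold is open in the product of a stable curve of $b$ with the fibre. Its unstable manifold is a curve that projects immersively to an unstable curve of $b$. Hence all intersections over $\Gamma$ between stable and unstable manifolds of such points are transverse.

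### Step 1. Low and high times

Let $(z_t,w_t)_{t\in\mathbb Z}$ be the fibre coordinates along an orbit in $H(P)$. Call the time $t$ *low* if $z_t<1/4$, and *high* otherwise. We claim:

> **(∗)** Suppose that $z_0<2^{-k}$ with $k\ge2$, that the times $-n,\dots,0$ are low, and that $-n-1$ is high. Then the $n+k$ times immediately before $-n$ are high.

The map $g_1$ sends low values to high values, so $z_{-n}=2^{-n}z_0$. The map $g_0$ sends high values to high values, so $z_{-n}=g_1(z_{-n-1})$. Hence
$$z_{-n-1}>2^{n+k}-1\ge2^{n+k-1}.$$
Since $g_1([0,\infty])=[0,1]$, a value greater than $1$ can be reached only by $g_0$. Going backwards proves (∗).

### Step 2. The part of $H(P)$ over $(\xi,z)=(\bar0,0)$ is $\hat\Sigma$

Consider a transverse homoclinic point of $P$ with $z_0<2^{-k}$, where $k\ge3$. It has high times in its past, so (∗) applies for some $n\ge0$. It gives $|w_{-n}|\le\kappa^{n+k}$. At the times $-n,\dots,0$ we have $z_t<1/8$, so $w_0=\chi_0^n(w_{-n})$. Therefore
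$$\operatorname{dist}(w_0,\Sigma)\le|w_0-\chi_0^n(0)|\le C^n\kappa^{n+k}\le\kappa^k.$$
Passing to limits, every point of $H(P)$ with $z=0$ has $w\in\Sigma$.

For the converse, consider the orbit with itinerary $\dots00\,11\,0^{2n}\,1\,00\dots$ and fibre coordinates $(\infty,0)$ in the far past. Immediately after the last symbol $1$, its $z$-coordinate is $1/(1+4^n)>0$. So it converges to $P$ in the future and is a transverse homoclinic orbit.

After $n$ further steps, its $z$-coordinate is $2^n/(1+4^n)$, and its base point tends to $\bar0$ as $n\to\infty$. Hence $H(P)$ meets $\hat\Sigma$. By minimality, $\hat\Sigma\subset H(P)$.

### Step 3. The measure $\sigma$ is isolated

Let $U$ be the open set $\{|z|<1/4\}\subset M_1$. Then $\sigma(U)=1$. We claim that
$$\mu(U)\le\tfrac12\quad\text{for every ergodic measure }\mu\ne\sigma\text{ on }H(P).\tag{5}$$

An orbit in $H(P)$ with only low times uses only $g_0$. So it has $\xi=\bar0$ and $z=0$, and it lies in $\hat\Sigma$ by Step 2. Thus, if $\mu\ne\sigma$, a typical orbit has infinitely many high times in both directions. By (∗) with $k=2$, every maximal run of low times is immediately preceded by a longer run of high times. Birkhoff's theorem gives (5).

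### Step 4. Periodic points

Let $q=(\xi,z,w)\in H(P)$ be periodic. If $\xi=\bar0$, then $z\in\{0,\infty\}$. Step 2 excludes $z=0$, and $z=\infty$ forces $q=P$.

Otherwise $\xi$ contains the symbol $1$. The return map of the $z$-coordinate is then given by a product of the matrices
$$\begin{pmatrix}2&0\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\1&1\end{pmatrix}$$
in which the second occurs. The square of this product has positive entries. By the Perron–Frobenius theorem, $z$ lies in $(0,\infty)$ and is a hyperbolic attracting fixed point that attracts all of $[0,\infty]$.

By (5), at least half of the times along the orbit of $q$ are high. Since $C\kappa=1/2$, the return map of the $w$-coordinate along this orbit is a contraction of $\mathbb D$. The fibre return map is triangular. It follows that $(z,w)$ is a hyperbolic sink for it, with basin containing $[0,\infty]\times\mathbb D$. In particular, $q$ is hyperbolic.

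Let $\xi'$ agree with $\bar0$ at negative times and with $\xi$ at the other times. Let $\xi''$ agree with $\xi$ at negative times and with $\bar0$ at the other times. Then
$$(\xi',\infty,0)\in W^u(P)\cap W^s(q),\qquad(\xi'',z,w)\in W^u(q)\cap W^s(P).$$
Both intersections are transverse, so $q$ is homoclinically related to $P$.

### Step 5. Matching the indices

Let $f=F\times F^{-1}$ on $M_1\times M_1\cong(S^2)^6$, and let $p=(P,P)$. This point has stable index $5+1=6$.

Invariant manifolds of $f$ are products, and an intersection is transverse exactly when it is transverse in both factors. Hence $H(p)=H(P)\times H(P)$, and Step 4 gives (a).

Choose an ergodic measure $\mu_*$ on $\hat\Sigma\times\hat\Sigma$. It is hyperbolic of stable index $2+4=6$, so $\mu_*\in\mathcal M_p^e$. Consider the sets of probability measures
$$\mathcal A=\{\mu:\text{the first marginal of $\mu$ is }\sigma\},\qquad \mathcal B=\{\mu:\mu(U\times M_1)\le\tfrac12\}.$$
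They are closed and disjoint. By (5), they cover the ergodic measures on $H(p)$, and hence the closure of $\mathcal M_p^e$. Since $\mu_*\in\mathcal A$ and $\delta_p\in\mathcal B$, we obtain (b).

The measure $\sigma$ is non-atomic, so every periodic measure in $H(p)$ lies in $\mathcal B$. So does every invariant measure on a horseshoe in $H(p)$, being a limit of periodic measures on that horseshoe. Since $\mathcal B$ is closed and $\mu_*\notin\mathcal B$, this proves (c). ∎
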